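\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Localization criterion for a synthetic Hall cylinder at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms on a synthetic Hall cylinder see two lattices, and numerical work has indicated that they localize when the periods are incommensurate. We treat this problem rigorously in the continuum, for any number of internal states. Positivity in momentum space forces Avila's acceleration near the ground-state energy to be zero or one, whatever the couplings. For Diophantine ratios of the periods, the ground state is then exponentially localized if and only if the smallest Lyapunov exponent is positive, and all low-lying states localize with it. Both phases are shown to occur. They differ sharply in their response to the axial flux. In a commensurate approximant with $q$ cells, the ground-state energy varies by an exponentially small amount in the delocalized phase and by an amount of order $q^{-2}$ in the localized phase. In the latter, the flux dependence of the inverse participation ratio survives the irrational limit.
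\end{abstract}

\maketitle

Internal states of an atom can serve as sites along a synthetic dimension~\cite{Celi}. Coupling the last state back to the first produces a Hall cylinder, a geometry now available in several laboratories~\cite{Han,Li,Liang}. The closed loop creates an intrinsic lattice~\cite{Yan}, which competes with any external one. Zhang, Yan and Zhou~\cite{ZYZ} diagonalized commensurate approximants of this system and found a crossover in the inverse participation ratio (IPR) that signals localization. They also argued that the dependence on the axial flux disappears in the irrational limit.

Existing theorems do not cover their Hamiltonian. For scalar tight-binding chains, Jitomirskaya's solution of the Aubry-Andr\'e model~\cite{AA,Jit} was recently extended to all analytic potentials with a positive Lyapunov exponent~\cite{GJ}. For tight-binding strips, Han and Schlag~\cite{HS} proved localization when, in addition, a reflection symmetry holds and Avila's acceleration~\cite{Avila} equals one. Other magnetic lattices have been treated by decimation or numerically~\cite{Osborne}. The continuum results known to us are scalar, and they need either strong coupling~\cite{FSW} or the removal of an unspecified set of period ratios~\cite{BKV}. Is there a localization criterion for the continuum cylinder that holds at every coupling? How fast does the flux dependence disappear?

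We answer these questions as follows. (I) Near the ground-state energy, the acceleration is at most one for all parameters. This is the key new ingredient. (II) For Diophantine ratios, including that of Ref.~\cite{ZYZ}, a positive smallest Lyapunov exponent is necessary and sufficient for an exponentially localized ground state. (III) In a deep lattice, localization sets in at a Raman coupling of the order of the tunneling. (IV) The flux dependence of the energy decays exponentially with the period in the delocalized phase and as its inverse square in the localized phase, where that of the IPR does not vanish. (V) Interactions cannot make the energy dependence decay more slowly than the inverse square.

{\it Hamiltonian and transfer matrices ---}
Consider $N$ internal states with detunings $\epsilon_j$, couplings $\Omega_j>0$, wave numbers $k_j$ and axial flux $\phi$, in a lattice of depth $V>0$ and spacing $d_E=\pi/k_L$. We measure lengths in $d_E$ and energies in $\hbar^2/(2Md_E^2)$. With $t_j=\Omega_j/2$, $\kappa_j=2k_jd_E$ and $\theta=\phi+N\pi$, the Hamiltonian of Ref.~\cite{ZYZ} is
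\begin{align}
H(\theta)={}&-\partial_x^2+V\sin^2\pi x+\sum_j\epsilon_j|j\rangle\langle j|\nonumber\\
&-e^{i\theta/N}S-e^{-i\theta/N}S^\dagger ,\label{H}
\end{align}
where $S=\sum_jt_je^{i\kappa_jx}|j+1\rangle\langle j|$ and $|N+1\rangle=|1\rangle$. A constant diagonal transformation redistributes $\theta$ among the links, and we usually put it on link $N$. The ratio $\alpha=\sum_j\kappa_j/2\pi$ is irrational. Reference~\cite{ZYZ} has $N=3$ and $\alpha=\sqrt5-1$, while $N=1$ is the bichromatic lattice. The bottom of the spectrum, $E_*$, is independent of $\theta$.

Let $K_j=\sum_{i<j}\kappa_i$ and $\Gamma={\rm diag}(e^{iK_j})$. For a solution at energy $E$, the vectors $Y_m=\Gamma^{-m}(\psi(m),\psi'(m))$ obey $Y_{m+1}=T(\theta_m)Y_m$, with $\theta_m=\theta+2\pi m\alpha$. The $2N\times2N$ matrix $T$ is entire and $2\pi$-periodic, and $|\det T|=1$. We write $T_n$ for the $n$-step product, $L_1(y)\ge\dots\ge L_{2N}(y)$ for its Lyapunov exponents at ${\rm Im}\,\theta=y$, and $L^i=L_1+\dots+L_i$. Conservation of the Wronskian gives $L_i(-y)=-L_{2N+1-i}(y)$. Define
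\begin{equation}
\gamma=L_N(0),\quad \Lambda(y)=\sum_i\max(L_i(y),0),\quad \omega=\Lambda'(0^+).
\end{equation}
Here $\gamma\ge0$ is the smallest nonnegative exponent and $\omega$ is the acceleration. We use four known facts for irrational $\alpha$~\cite{AJS,Furman}.

(F1) Each $L_i$ is jointly continuous in $\alpha$ and the analytic matrix $T$.

(F2) Each $L^i(y)$ is convex and piecewise affine.

(F3) Where $L_i>L_{i+1}$, $L^i$ is locally affine if and only if the $i$ leading directions form a dominated splitting. The splitting is then holomorphic in $\theta$, and the slope is an integer.

(F4) For $\varepsilon>0$, $\|\wedge^iT_n\|\le C_\varepsilon e^{n(L^i(y)+\varepsilon)}$ uniformly in ${\rm Re}\,\theta$. The same bound holds for all nearby $\alpha$ and $T$.

Thus $\Lambda=\max_iL^i$ is even and convex, with integer slopes. Two standard consequences will be needed.

(F5) If $\gamma>0$ and $\omega=0$, then (F3) gives uniform hyperbolicity, so no nonzero solution is polynomially bounded.

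(F6) Let $H_g=e^{gx}He^{-gx}$. If $H_g-E$ has a bounded left inverse for all ${\rm Re}\,\theta$, then $-g$ is not an exponent. Otherwise an Oseledets solution, multiplied by $e^{gx}$ and cut off, would give approximate null vectors.

An \emph{approximant} has $\alpha$ replaced by a reduced fraction $r/q$, with all parameters within $O(q^{-2})$ of their limits. The Fibonacci sequence of Ref.~\cite{ZYZ} is an example. Its Bloch Hamiltonian $H_k(\theta)$ acts on $q$ cells with $Y_q=e^{ikq}Y_0$. The lowest eigenvalue is $E_q(k,\theta)$, and $E_q(\theta)=\min_kE_q(k,\theta)$. Translation by whole cells shows that both have period $2\pi/q$ in $\theta$. By Jensen's formula, (F1) and (F4),
\begin{equation}
\Lambda_q(y)\equiv\frac1q\big\langle\ln|\det(T_q-e^{ikq})|\big\rangle_{k,{\rm Re}\,\theta}\to\Lambda(y).\label{Lq}
\end{equation}
Up to a $\theta$-independent factor, this determinant is the Fredholm determinant of $H_k(\theta)-E$ relative to a fixed reference operator~\cite{GY}.

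{\it Pathways in momentum space ---}
Let $f_j(p)$ be the amplitude of spin $j$ at momentum $p+K_j$. The external lattice couples $p$ to $p\pm2\pi$ with amplitude $-V/4$. Link $j<N$ conserves $p$ and has amplitude $-t_j$. Link $N$ adds $2\pi\alpha$ to $p$ and has amplitude $-t_Ne^{i\theta}$. At $\theta=0$ all amplitudes are negative, so $E_q(k,\theta)\ge E_q(k,0)$. Cutting off low-energy states to a long window shows that $E_q(0)\to E_*$.

If $v>0$ solves the $\theta=0$ problem at energy $E$, then
\begin{equation}
\langle f|H(\theta)-E|f\rangle=\sum_{\rm bonds}t\,vv'\Big|e^{i\vartheta}\frac fv-\frac{f'}{v'}\Big|^2 .\label{gs}
\end{equation}
Here $t$ is the modulus of the bond amplitude, primes mark the other end of the bond, and $\vartheta$ equals $\theta$ on link $N$ and zero elsewhere. On the infinite line the sum includes an integral over $p$.

\textbf{Result (I).} \emph{For all parameters there is $\Delta>0$ such that, at $E=E_*$,}
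\begin{equation}
\Lambda(y)\le\Lambda(0)+|y|\qquad(|y|\le\Delta).\label{one}
\end{equation}
\emph{Consequently $\omega\le1$ in a neighborhood of $E_*$.}

The acceleration is known to count slowly growing modes in momentum space~\cite{GJYZ}. We show that positivity leaves only one pair of them. The idea comes from random walks on strips~\cite{BG}. Our strip has infinite width, which we handle with the weights used in Harris's theorem~\cite{HM}.

Fix an approximant, a value of $k$, and $E_*-1\le E<E_q(0)$. The plane waves form a ring of $Nq$ layers $m$, with $S$ leading from each layer to the next. Within a layer we label the sites by $n\in\mathbb Z$, with $p\in[-\pi,\pi)$ at $n=0$. Constants $c,C,c_n,C_n$ will not depend on $q$, $k$, $m$ or $E$.

Unroll the ring into an infinite strip and set $\theta=0$. There $H-E$ is positive. Its diagonal elements lie between $c(1+n^2)$ and $C(1+n^2)$, the lower bound at small $n$ coming from the $2\times2$ minors. Let $G_m$ be the $(m,m)$ block of the Green's function of the half strip $m'\ge m$. It is symmetric and trace class, with positive entries. If $D$ is the layer-diagonal part of $H-E$, then $G=\oplus_mG_m$ obeys $G^{-1}=D-S^\dagger GS$. With $\zeta=e^{i\theta/N}$, this gives
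\begin{equation}
H_k(\theta)-E=(1-\zeta^{-1}S^\dagger G)\,G^{-1}(1-\zeta GS).
\end{equation}
The matrix $A_m=G_mS$ carries square-summable solutions from layer $m-1$ to layer $m$. Hence the eigenvalues $\lambda_s$ of $A=A_{Nq}\cdots A_1$ satisfy $|\lambda_s|<1$. Taking determinants, we obtain an exact continuum analog of Chambers' relation~\cite{Chambers},
\begin{equation}
\det(T_q-e^{ikq})\propto\prod_s(1-\lambda_se^{iq\theta})(1-\lambda_se^{-iq\theta}),\label{prod}
\end{equation}
with a $\theta$-independent prefactor.

We next bound the entries of $A_m$. If $f\ge0$ and $(H-E)f\ge0$, the inequality at each site bounds the values on the neighboring sites. Therefore
\begin{equation}
C_n^{-1}\le\frac{f(m,n)}{f(m,0)}\le C_n,\qquad \frac{f(m\pm1,0)}{f(m,0)}\le R,\label{harnack}
\end{equation}
with a constant $R\ge1$. Suppose also that $f$ is bounded and that $(H-E)f=s$ is supported in layer 1, on either the half strip $m\ge1$ or the whole strip. Put $F=\sup R^{-|m-1|}f(m,n)$. The equation gives
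\[
R^{-|m-1|}f(m,n)\le C(F+\|s\|_\infty)/(1+n^2).
\]
For large $|n|$ the right side is below $(F+\|s\|_\infty)/2$. For the remaining $n$, Eq.~(\ref{harnack}) bounds the left side by $Cf(1,0)$. So $F\le Cf(1,0)+\|s\|_\infty$, and
\begin{equation}
f(1,n)\le C\,\frac{f(1,0)+\|s\|_\infty}{1+n^2}.\label{tail}
\end{equation}
Equations~(\ref{harnack}) and (\ref{tail}) also hold at $E=E_q(k,0)$.

Attaching one site of layer 0 to the site $(1,0)$ keeps $H-E$ positive, so its Schur complement gives $G_1(0,0)\le C$. Equation~(\ref{tail}) with $s=\delta_{n0}$ then yields $\sum_nG_1(0,n)\le C$. We apply it again, with $s$ increasing to the constant $1$ on layer 1. Together with $G_m(n,n)\ge c/(1+n^2)$ and Eq.~(\ref{harnack}), this gives
\begin{equation}
\sum_{n'}A_m(n,n')\le\frac{C}{1+n^2},\qquad A_m(n,0)\ge c_n>0.\label{Abound}
\end{equation}

The leading eigenvalue $\lambda_1$ of $A$ has a positive eigenvector. Propagate it by $A_mv_{m-1}=a_mv_m$ with $v_m(0)=1$, so that $\prod_ma_m=\lambda_1$. By Eqs.~(\ref{harnack}) and (\ref{Abound}), $a_m\ge c$ and $\max_{m,n}v_m(n)$ is attained at bounded $n$. It follows that $c\le a_m\le C$ and $c_n\le v_m(n)\le C/(1+n^2)$.

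Write $\tilde A_m=A_m/a_m$. We choose four constants in turn, uniformly in $m$:

(i) $n_0$, with $(\tilde A_m1)(n)\le\frac12$ for $|n|>n_0$;

(ii) $0<b\le1$, with $b(\tilde A_m1)(n)\le\frac12v_m(n)$ for $|n|\le n_0$;

(iii) $n_1\ge n_0$, with $v_m(n)\le b/10$ for $|n|>n_1$;

(iv) $0<\sigma\le\frac12$, with $\sigma v_m(n)\le\tilde A_m(n,0)$ for $|n|\le n_1$.

Let $B_m(n,n')=\tilde A_m(n,n')-\sigma v_m(n)\delta_{n'0}$ and $w_m=v_m+\sigma b$. The rows of $B_m$ with $|n|\le n_1$ are nonnegative, and there
\[
B_mw_{m-1}\le(1-\sigma)v_m+\sigma(v_m+b)/2 .
\]
In the other rows, taking absolute values entrywise,
\[
|B_m|w_{m-1}\le(1+2\sigma)v_m+\frac{\sigma b}2\le\Big(1-\frac\sigma2\Big)v_m+\frac{3\sigma b}4 .
\]
In both cases $|B_m|w_{m-1}\le(1-\sigma/2)w_m$. Now $B_m$ and $\tilde A_m$ induce the same map on bounded sequences modulo the leading eigenvector. Hence
\begin{equation}
|\lambda_s|\le e^{-q\Delta}\quad(s\ge2),\qquad \Delta=-N\ln(1-\sigma/2).
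\end{equation}

Averaging the logarithm of Eq.~(\ref{prod}) gives, for $|y|\le\Delta$,
\[
\Lambda_q(y)-\Lambda_q(0)=q^{-1}\big\langle\max(\ln\lambda_1+q|y|,0)\big\rangle_k\le|y| .
\]
The limit $q\to\infty$, $E\to E_*$ proves Eq.~(\ref{one}). At nearby energies $\Lambda(\Delta)-\Lambda(0)<2\Delta$ by (F1), so the integer $\omega$ is at most one.

A nonzero bounded solution always exists at $E=E_*$, $\theta=0$. Indeed, the ground states of the approximants have positive Fourier coefficients, so $|\psi(x)|\le|\psi(0)|$. Normalized at the origin, they have a locally convergent subsequence. By (F5), only three cases remain at $E_*$. We call them \emph{delocalized} ($\omega=0$, $\gamma=0$), \emph{critical} ($\omega=1$, $\gamma=0$) and \emph{localized} ($\omega=1$, $\gamma>0$).

{\it Criterion for localization ---}
Let $\|\cdot\|_{\mathbb T}$ be the distance to the nearest integer. We call $\alpha$ Diophantine if $\|m\alpha\|_{\mathbb T}\ge c|m|^{-C}$ for all $m\ne0$. We call $\theta$ nonresonant if $\|\theta/\pi+m\alpha\|_{\mathbb T}$ obeys a bound of the same form. Almost every $\theta$ is nonresonant, and so is $\theta=0$.

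\textbf{Result (II).} \emph{For Diophantine $\alpha$ and all other parameters, the following are equivalent.}

\emph{(a) $\gamma(E_*)>0$.}

\emph{(b) There is $\delta>0$ such that, for every nonresonant $\theta$, all polynomially bounded solutions with $E\in[E_*,E_*+\delta]$ decay exponentially.}

\emph{(c) For some $\theta$, $H(\theta)$ has an exponentially decaying eigenfunction at $E_*$.}

\emph{The spectrum in this window is then pure point, and the decay rate is at least $\gamma(E)$.}

By (F1), condition (a) is open. A localized ground state at one point of the phase diagram therefore implies localization of all low-lying states at all nearby couplings and Diophantine ratios.

The bounded solution above gives (b)$\Rightarrow$(c). For (a)$\Rightarrow$(b), Result (I) and (F1) reduce the task to proving decay at any energy with $\gamma>0$ and $\omega\le1$. Pure point spectrum then follows from Schnol's theorem. This part adapts the interpolation method of Refs.~\cite{Jit,HS,GJ} to the continuum.

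By (F5) we may assume $\omega=1$. Let $\tau$ exchange $\psi$ and $\psi'$. The potential matrix in Eq.~(\ref{H}) obeys $U(-x,\theta)^T=U(x,-\theta)$. For even $n$, the centered product $M_n(\theta)=T_n(\theta-\pi n\alpha)$ thus satisfies $M_n(-\theta)=\tau M_n(\theta)^T\tau$. For any $N\times2N$ matrix $B$, it follows that
\begin{equation}
\det[BM_n(\theta)\tau B^T]=F_n(2\cos\theta)
\end{equation}
with $F_n$ entire.

For small $y>0$ we have $L^N(y)=\Lambda(0)+y$, and (F3) applies. Up to exponentially small relative errors, $\wedge^NM_n$ is a rank-one matrix times $n$ translates of a holomorphic multiplier $\lambda(\theta)$. The mean of $\ln|\lambda|$ is $\Lambda(0)+y$, so $\lambda$ has winding number $-1$. Thus $F_n$ is this product times $b_+(\theta+\pi n\alpha)b_-(\theta-\pi n\alpha)+o(1)$, where $b_\pm$ are the holomorphic overlaps of the rank-one matrix with $\wedge^NB$ and $\wedge^N(\tau B^T)$. For generic $B$ neither vanishes identically, and we choose $y$ to avoid their zeros. On the ellipse traced by $z=2\cos\theta$ at ${\rm Im}\,\theta=y$, we then have $|F_n|=e^{n(\Lambda(0)+y)+o(n)}$. Inside it, $F_n$ has $\nu=n+O(1)$ zeros.

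Let $I\subset[0,2n]$ be a union of two integer intervals with $\nu+1$ points in total, and put $z_m=2\cos\theta_m$. We claim that for large $n$,
\begin{equation}
\max_{m\in I}|F_n(z_m)|\ge e^{n(\Lambda(0)-\varepsilon)} .\label{large}
\end{equation}
The difference $|z_m-z_{m'}|$ equals $|2\sin\pi(m-m')\alpha|$ times $|2\sin(\theta+\pi(m+m')\alpha)|$. Both factors exceed $n^{-C}$ for $m\neq m'$. Truncated at this level, $\ln|2\sin|$ has nonnegative mean and variation $O(\ln n)$. Since the orbit has discrepancy $O(n^{-c})$, Koksma's inequality gives $\prod_{m'\ne m}|z_m-z_{m'}|\ge e^{-o(n)}$. On the ellipse, equidistribution gives $\prod_{m'\ne m}|z-z_{m'}|=e^{ny+o(n)}$.

If Eq.~(\ref{large}) failed, the Lagrange polynomial $\ell$ interpolating $F_n$ at the $z_m$ would be smaller than $F_n$ on the ellipse. By Rouch\'e's theorem, $F_n-\ell$ would have $\nu$ zeros inside. It has at least $\nu+1$, which proves the claim.

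Consider a window $[x_-,x_+]$ of length $n$ centered at $m$, and an integer $x$ in it. Choose an $N\times2N$ matrix $B'$ whose kernel is the range of $\tau B^T$. The map $Y_x\mapsto(BY_{x_+},B'Y_{x_-})$ has determinant proportional to $F_n(z_m)$. Each cofactor is a sum of products of an $N$-minor from one side and an $(N-1)$-minor from the other. Cramer's rule, (F4) and $L^{N-1}(0)=\Lambda(0)-\gamma$ give
\begin{equation}
|F_n(z_m)||Y_x|\le e^{n\Lambda(0)+o(n)}\sum_\pm e^{-\gamma|x-x_\pm|}|Y_{x_\pm}| .\label{cramer}
\end{equation}

For large $X>0$, take $|n-X|\le1$ and let $I$ consist of $[0,n/3]$ and an interval centered at $X$. The maximum in Eq.~(\ref{large}) cannot lie in the first interval. If it did, Eq.~(\ref{cramer}) at $x=0$ and the polynomial bound would make the fixed nonzero vector $Y_0$ exponentially small in $n$. So it lies in the second, and
\[
|Y_X|\le e^{2\varepsilon n}\sum_\pm e^{-\gamma|X-x_\pm|}|Y_{x_\pm}|,\qquad|X-x_\pm|\ge n/7 .
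\]
Negative $X$ is treated in the same way. For $0<\gamma'<\gamma-14\varepsilon$, the function $|Y_x|\min(e^{\gamma'|x|},We^{-\gamma'|x|})$ attains its maximum. The last inequality confines this maximum to a bounded set independent of $W$. Letting $W\to\infty$ proves decay at every rate below $\gamma$.

It remains to show (c)$\Rightarrow$(a). In momentum space, the modulus $u$ of the eigenfunction is a ground state of $H(0)$. A zero of $u$ would spread along the bonds to a dense set, so $u>0$. By Eq.~(\ref{gs}), any normalizable solution of $H(\theta)f=E_*f$ has $f=\chi u$. Here $\chi(p)$ is spin independent and $2\pi$-periodic, and $\chi(p+2\pi\alpha)=e^{i\theta}\chi(p)$. Its Fourier series then has a single term. Thus \emph{every normalizable ground state is a multiple of a translate of one state $\psi_0$, centered on the cell with $\theta_m\equiv0$}. We take $\theta=0$. The transform $u$ of $\psi_0$ is analytic and rapidly decreasing in a strip.

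For a general $f$, write $f=\chi u+h$, where $\chi$ is the periodic extension of $f_1/u_1$ from $[-\pi,\pi)$. Let $Q(f)=\langle f|H-E_*|f\rangle$ and $\nabla\chi=\chi(p+2\pi\alpha)-\chi(p)$, with norms of periodic functions taken over one period. We first show that
\begin{equation}
\|\nabla\chi\|^2+\int(1+p^2)|h|^2dp\le CQ(f).\label{coer}
\end{equation}
In a bounded range of $p$, every site is joined to the defining range of $\chi$ by a path of bounded length, on which $u\ge c$. Equation~(\ref{gs}) therefore bounds $\|\nabla\chi\|^2$, and the norm of $h$ on that range, by $CQ(f)$. It also gives $Q(\chi u)\le C\|\nabla\chi\|^2$, so that $Q(h)\le CQ(f)$. Finally, $Q(h)\ge\int(p^2/2-C)|h|^2dp$ controls large $p$.

Now put $u_g(p)=u(p+ig)$ and $f_g=\chi u_g+h$. For small $g$, the map $f\mapsto f_g$ is $1+O(g)$ and hence invertible. We have $(H_g-E_*)u_g=0$, and multiplication by $\chi$ commutes with everything except link $N$. So $(H_g-E_*)\chi u_g$ is $\nabla\chi$ times rapidly decreasing functions analytic in $g$, and
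\[
\langle\chi u_{-g}|H_g-E_*|\chi u_g\rangle=t_N\!\int\!|\nabla\chi|^2u_{g,N}(p)u_{g,1}(p+2\pi\alpha)dp .
\]
Using $H_g^\dagger=H_{-g}$ for the cross terms, Eq.~(\ref{coer}) gives, uniformly in $E<E_*$,
\[
\langle f_{-g}|H_g-E|f_g\rangle=(1+O(g))\big[Q(f)+(E_*-E)\|f\|^2\big].
\]
Hence $H_g-E$ has a bounded left inverse for $|g|\le g_0$, with $g_0>0$ independent of $E$. Translations and continuity extend this to all $\theta$. By (F6), $\gamma(E)\ge g_0$ for all $E<E_*$, and (F1) gives (a).

{\it Transition in a deep lattice ---}
We now show that both phases occur. Let $J$ be the tunneling in the lowest band of the external lattice, $\bar t=(\prod_jt_j)^{1/N}$, and $\mu=\max t_j+\max|\epsilon_j|$. Let $\tilde\gamma$ be the half-width of the interval around $y=0$ on which $\Lambda(y)$ is constant at $E_*$. It is positive exactly in the delocalized phase.

\textbf{Result (III).} \emph{Fix the $\kappa_j$ and the ratios among the $t_j$ and $\epsilon_j$, and let $V\to\infty$.}

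\emph{(a) If $\bar t\le e^{-\eta}J$ with fixed $\eta>0$, then $\tilde\gamma\ge N\eta-o(1)$.}

\emph{(b) If $6(4\mu/\bar t)^NJ\le\mu\le V^{1/4}$, then $\gamma\ge1$ and $\omega\le1$ throughout the spectrum that descends from the lowest band. For Diophantine $\alpha$ and nonresonant $\theta$, all these states are exponentially localized.}

In particular, any fixed Raman couplings localize the atoms once $V$ is large enough. The threshold $\bar t=J$ in (a) is the Aubry-Andr\'e value. The constant in (b) is not optimized. As in Ref.~\cite{SS}, we work at complex flux and return to real flux by convexity.

Let $P$ project onto the lowest band, whose gap is of order $\sqrt V$. A bounded real or imaginary shift of the momentum is a perturbation of relative size $O(V^{-1/4})$. Hence $\|[P,e^{i\kappa_jx}]\|=o(1)$. Likewise, for bounded $g$, a similarity transformation $1+o(1)$ decouples the range of $P$ in the lattice part of $H_g$. On that range the lattice part acts as
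\[
\mathcal E(k+ig)=\bar{\mathcal E}-2J\cos(k+ig)+o(J),
\]
the usual tight-binding limit of Hill's equation~\cite{Kohn}. On the complement, its resolvent near $\bar{\mathcal E}$ is $O(V^{-1/2})$.

At $y=-N\ln(w/\bar t)$, a constant diagonal similarity makes all forward Raman amplitudes equal to $w$ and the backward ones equal to $t_j^2/w$. The forward part is $-we^{i\theta'/N}\mathcal U$, where $\theta'={\rm Re}\,\theta$ and $\mathcal U$ is unitary. The singular values of $P\mathcal UP$ on the range of $P$ are $1-o(1)$. Eliminating the higher bands adds $O(w^2V^{-1/2})=o(w)$ for the values of $w$ used below.

For (b), take $w=4\mu$, $y_0=N\ln(4\mu/\bar t)$ and $g_0=y_0+1$. The hypothesis implies $3J(1+\cosh g_0)\le\mu$. For $|g|\le g_0$, the other terms in the $P$ block of $H_g-E$ have norm at most
\[
3J(1+\cosh g_0)+2\mu+\mu/4+o(\mu)<w .
\]
So $H_g-E$ is invertible, and (F6) gives $|L_i(\pm y_0)|>g_0$ for all $i$.

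On an approximant at $g=0$, we can switch off these other terms and the interband couplings without losing invertibility. Since $P$ has rank $Nq$, the Fredholm determinant then winds like $e^{iq\theta'}$. By Eq.~(\ref{Lq}), the convex function $\Lambda_q$ has slope $-1$ at $-y_0$. Hence $\Lambda(y_0)\le\Lambda(0)+y_0$, and $\omega\le1$.

The function $\Phi(y)=\frac12\sum_i\max(|L_i(y)|,g_0)$ is even and convex, because $\sum_i\max(L_i-g_0,0)=\max_i(L^i-ig_0)$. Therefore
\[
\Lambda(0)+g_0-\gamma\le\Phi(0)\le\Phi(y_0)=\Lambda(y_0)\le\Lambda(0)+y_0 ,
\]
which gives $\gamma\ge1$.

For (a), take $w=RJ$ and $g_1=\ln R+\eta'$, with $\eta'>0$ small and $R$ large but fixed. At $g=\pm g_1$ we have $|\mathcal E-\bar{\mathcal E}|\ge2J\sinh g_1-o(J)$. This exceeds the norm $RJ+O(J)$ of the other terms, where $O(J)$ is uniform in $R$. So $H_g-E_*$ stays invertible while the couplings, the detunings and $E_*-\bar{\mathcal E}$ are scaled to zero. At the end of this process all exponents vanish. By (F1) and (F6), we had $|L_i|<g_1$ at the start.

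Thus $\Lambda(y_1)\le Ng_1$ at $y_1=N\ln(RJ/\bar t)$. Since the slopes are integers, $\Lambda(y_1)\ge y_1-\tilde\gamma$. Hence $\tilde\gamma\ge N(\eta-\eta')$, with $\eta'$ arbitrarily small.

{\it Response to the axial flux ---}
The sensitivity of approximants to phases has been used as a diagnostic of localization~\cite{ZYZ,Goncalves}. Here we derive its scaling. Let $\delta_q(\theta)=E_q(\theta)-E_q(0)$, and let ${\rm IPR}_q(\theta)=\int_0^q\rho^2dx$ for a normalized Bloch ground state with total density $\rho$.

\textbf{Result (IV).} \emph{In the delocalized phase,}
\begin{equation}
\max_\theta\delta_q(\theta)\le e^{-q\tilde\gamma/N+o(q)} .\label{exp}
\end{equation}
\emph{In the localized phase with Diophantine $\alpha$,}
\begin{equation}
c\,\theta^2\le\delta_q(\theta)\le C\theta^2\qquad(|\theta|\le\pi/q),\label{stiff}
\end{equation}
\emph{with constants independent of $q$, and}
\begin{equation}
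\limsup_{q\to\infty}\frac{{\rm IPR}_q(\pi/q)}{{\rm IPR}_q(0)}\le\frac12 .\label{ipr}
\end{equation}
\emph{If the ground state at $\theta=\pi/q$ is degenerate, we take a reflection-symmetric one.}

Equation~(\ref{ipr}) qualifies the conclusion of Ref.~\cite{ZYZ}. In the localized phase, the flux dependence of the IPR does not vanish uniformly as $q$ grows.

For Eq.~(\ref{exp}) we use the argument behind the generalized Chambers formula of Ref.~\cite{JM}. At $E=E_q(0)$, the coefficients of $p_\theta(z)=\det(T_q(\theta)-z)$ have period $2\pi/q$ in $\theta$. By (F4), they are at most $e^{q\Lambda(0)+o(q)}$ on every line $|y|<\tilde\gamma$. Their variation along the real axis is therefore at most $e^{q(\Lambda(0)-\tilde\gamma)+o(q)}$. By Eq.~(\ref{Lq}), the roots $z_i$ of $p_\theta$ then obey $\prod_i\max(1,|z_i|)=e^{q\Lambda(0)+o(q)}$ for every real $\theta$.

The polynomial $p_0$ has a root $z_0$ on the unit circle, so
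\[
\prod_{i=1}^{2N}\frac{|z_0-z_i|}{\max(1,|z_i|)}\le e^{-q\tilde\gamma+o(q)} .
\]
Some $z_i$ thus lies within $e^{-q\tilde\gamma/2N+o(q)}$ of $z_0$. The corresponding Bloch solution has an imaginary momentum $g$ of at most this size. Since ${\rm Re}\,H_g=H-g^2$, we get $\delta_q(\theta)\le g^2$.

The upper bound in Eq.~(\ref{stiff}) is a special case of Result (V) below. For the lower bound, fix $k$. Let $v$ be the positive ground state of $H_k(0)$, with energy $E$, and let $f$ be $u$ sampled on the same momenta. The residual $e=(H_k(0)-E_*)f$ is $O(q^{-2})$ and decreases rapidly in $n$. Equation~(\ref{tail}) gives $v(m,n)\le Cv(m,0)$, so $E-E_*=\langle v|e\rangle/\langle v|f\rangle=O(q^{-2})$.

Put $\xi=f/v$, and take a closed path of length $O(q)$ that winds once around the ring through all sites $(m,0)$ at bounded $n$. Using $(\xi-\xi')^2/\xi\xi'\ge(\ln\xi-\ln\xi')^2$ in Eq.~(\ref{gs}), we find
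\begin{equation}
c\sum_{\rm path}(\ln\xi-\ln\xi')^2\le\langle f|e\rangle-\langle f|f\rangle\frac{\langle v|e\rangle}{\langle v|f\rangle}\le\frac Cq .\label{xi}
\end{equation}
By the Cauchy-Schwarz inequality, $\ln\xi$ varies by $O(1)$ around the ring. We may thus normalize $v$ so that $c_n\le v(m,n)\le C$.

The ground state at flux $\theta$ has bounded kinetic energy, so half of its weight lies in a fixed range of $n$. These sites are joined to the path by boundedly many bonds. On the path, Eq.~(\ref{gs}) dominates the Laplacian of a ring of length $O(q)$ with twist $q\theta$, whose lowest eigenvalue is at least $c\theta^2$. Hence $E_q(k,\theta)-E_q(k,0)\ge c\theta^2$ for every $k$, which proves Eq.~(\ref{stiff}).

To obtain Eq.~(\ref{ipr}), note that Eq.~(\ref{xi}) makes $\xi$ constant up to $o(1)$ over any fixed number of layers, at bounded $n$. Over a long block of layers the momenta equidistribute, and $q^2e$ samples an equicontinuous family of functions. Summing block by block gives $\langle v|e\rangle/\langle v|f\rangle=\langle f|e\rangle/\langle f|f\rangle+o(q^{-2})$. This improves the bound in Eq.~(\ref{xi}) to $o(1/q)$, so $\xi$ tends to a constant. The normalized states $v$ and $f$ therefore approach each other, with bounded kinetic energy. By Poisson summation, $f$ is a Bloch sum of $\psi_0$. Hence ${\rm IPR}_q(0)\to I_0=\int|\psi_0|^4dx$ for normalized $\psi_0$.

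At $\theta=\pi/q$, choose $m_*$ with $rm_*\equiv-1$ mod $q$. The antiunitary involution $f(p)\mapsto e^{-im_*p}f(p)^*$ commutes with $H_k$. An invariant ground state has $\rho(x)=\rho(m_*-x)$. By concentration compactness~\cite{Lions}, along a subsequence the IPR tends to the sum of the contributions of mutually distant local limits. Each of these is a normalizable solution at $E_*$, and hence a translate of $\psi_0$ with some weight $W_s$, centered on cells with $\theta_m\to0$.

The reflection sends $\theta_m$ to $-\theta_m$. Since $\alpha$ is irrational, such a center can stay within a bounded distance of its mirror image only if the two coincide. That requires $\theta_m\equiv0$, whereas every $\theta_m$ is an odd multiple of $\pi/q$. The local limits therefore come in pairs of equal weight, so $W_s\le\frac12$. The IPR tends to $I_0\sum_sW_s^2\le I_0/2$.

{\it Interacting atoms ---}
Consider $\mathcal N$ atoms on $q$ cells, with any translation-invariant interaction that is diagonal in spin.

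\textbf{Result (V).} \emph{The exact ground-state energy, and likewise the Gross-Pitaevskii energy, satisfies}
\begin{equation}
\max_\theta E-\min_\theta E\le\frac{\pi^2\mathcal N}{2q^2\sum_j\Omega_j^{-1}} .\label{mb}
\end{equation}

Distribute the flux so that link $j$ carries a fraction proportional to $1/\Omega_j$. Then $\|\partial_\theta^2H\|\le\mathcal N/\sum_j\Omega_j^{-1}$. Take the ground state at the minimizing flux $\theta_*$ as a trial state. Its energy is stationary at $\theta_*$, so
\[
E(\theta)-E(\theta_*)\le\frac{\mathcal N(\theta-\theta_*)^2}{2\sum_j\Omega_j^{-1}} .
\]
Periodicity lets us assume $|\theta-\theta_*|\le\pi/q$, which gives Eq.~(\ref{mb}). By Eq.~(\ref{stiff}), the power $q^{-2}$ cannot be improved.

{\it Opening the cylinder ---}
For a ribbon, $\Omega_N=0$ and $T$ does not depend on $\theta$. Then $\omega=0$, and $\gamma$ vanishes on the spectrum. In contrast, Result (III) holds for any fixed ratio $\Omega_N/\Omega_1>0$. An arbitrarily weak closing link thus localizes all states of the lowest band in a sufficiently deep lattice.

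In summary, positivity in momentum space yields a localization criterion for the continuum Hall cylinder at all couplings, together with distinct flux laws for the two phases. We have not computed the phase boundary at intermediate lattice depths, nor shown that the critical case is confined to it. The window $\delta$ in Result (II) is not explicit, and our localization statements concern single particles. Equation~(\ref{prod}) may be a useful starting point for the first two problems.

\end{document}
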